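# A universal sampling formula for Λ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-sample site and allele frequency spectra of dust-free Λ-coalescents, with no regularity assumption on Λ near 0. The number of mutations, or of alleles, carried by exactly $k$ of $n$ individuals is asymptotic to $\theta n^k|(q/\psi(q))^{(k-1)}|_{q=n}/k!$, with Poisson limits instead when Λ has an atom at 0. The only hypothesis concerns Λ near 1. It holds whenever the coalescent comes down from infinity, and we show that it cannot be dropped. We also prove the strong law for the numbers of segregating sites and alleles in every dust-free Λ-coalescent. Under regular variation of index $\alpha\in(1,2)$ we obtain the joint fluctuations of all these counts.

## 1. Introduction

### 1.1 Setting

Let Λ be a nonzero finite measure on $[0,1]$, with total mass $|\Lambda|$. Put $a=\Lambda(\{0\})$ and $\nu(dx)=x^{-2}\Lambda(dx)$ on $(0,1]$. In the Λ-coalescent, any $r$ out of $b$ blocks merge at rate $\lambda_{b,r}=\int x^{r-2}(1-x)^{b-r}\Lambda(dx)$. Mutations fall on the branches at rate $\theta>0$. All samples $[n]=\{1,\dots,n\}$ are taken from one marked tree. For the sample $[n]$:

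- $L_n$ is the length of the tree, and $L_{k,n}$ is the length of the branches carrying exactly $k$ leaves.
- $S_n$ is the number of mutations, and $M_{k,n}$ is the number carried by exactly $k$ individuals.
- $A_n$ is the number of alleles in the infinite alleles model, and $F_{k,n}$ is the number carried by exactly $k$ individuals.

Define
$$\psi(q)=\frac{aq^2}2+\int(e^{-qx}-1+qx)\,\nu(dx),\quad \varphi(q)=\frac{\psi(q)}q,\quad f(q)=\frac q{\varphi(q)},\quad \ell(q)=\int_1^q\frac{dy}{\varphi(y)}.$$
We assume that Λ is *dust-free*: $\int_{[0,1]} x^{-1}\Lambda(dx)=\infty$, or equivalently $\varphi(q)\to\infty$. With dust, $S_n/n$ and $A_n/n$ have random limits [11, 17].

Let $W$ be the scale function of ψ, so that $\int e^{-qx}W(dx)=1/\varphi(q)$. The sampling formula is
$$m_k(q)=\frac{(-1)^{k-1}q^k}{k!}\,\ell^{(k)}(q)=\int_0^\infty e^{-qx}\frac{(qx)^k}{k!}\,\frac{W(dx)}x,\qquad k\ge1 .$$

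### 1.2 What was known

For Kingman's coalescent, the Ewens sampling formula gives the law of the allelic partition. Berestycki, Berestycki and Limic [3] asked how much genetic variation a general Λ produces.

*Totals.* They proved $S_n\sim A_n\sim\theta\ell(n)$ in probability when the coalescent comes down from infinity (see also [15]). They proved it almost surely when Λ has a density $\sim cx^{1-\alpha}$ with $1<\alpha<2$. They conjectured $L^1$ convergence without coming down from infinity. Diehl and Kersting [9] proved this for $L_n$ and $S_n$ in the dust-free case, but did not treat $A_n$. Almost sure convergence of the length was posed as an open question in [2].

*Spectra.* For general dust-free Λ, only the singleton quantities $L_{1,n}$ and $M_{1,n}$ were understood [9]. For $k\ge2$, beyond Kingman's case, results covered:

- Beta-coalescents [4] and densities $\sim cx^{1-\alpha}$ [3];
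- the allele spectrum of the Bolthausen–Sznitman coalescent [1];
- the site spectrum under regular variation of index 1 [9].

An extension to regularly varying Λ was conjectured in [9]. Kersting and Wakolbinger [14, Conjecture 2.6] conjectured a law of large numbers for the internal length $L_n-L_{1,n}$ for all dust-free Λ.

*Fluctuations.* For index $1<\alpha<2$, stable limits for the lengths were known for Beta-coalescents [7, 8, 12]. The limit of $L_n$ for regularly varying Λ is conjectured in [14, §2.3]. The fluctuations of $F_{k,n}$ are posed as an open problem in [3].

### 1.3 Results

Our one hypothesis limits mergers of almost all lineages:
$$\int\log\min\Big\{n,\frac1{1-x}\Big\}\,\Lambda(dx)=o(\varphi(n)).\tag{H}$$
It holds if $\int|\log(1-x)|\,\Lambda(dx)<\infty$. It also holds whenever the coalescent comes down from infinity, that is, when $\int^\infty dq/\psi(q)<\infty$. Indeed, in that case $\log n/\varphi(n)\le2\int_{\sqrt n}^ndq/\psi(q)\to0$.

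**Theorem 1 (sampling formula).** Let Λ be dust-free and fix $k\ge1$. If $k\ge2$, assume (H).

(a) $L_{k,n}/m_k(n)\to1$ in $L^1$.

(b) If $a=0$, then $m_k(n)\to\infty$, and both $M_{k,n}/m_k(n)$ and $F_{k,n}/m_k(n)$ converge to θ in $L^1$.

(c) If $a>0$, then $m_k(n)\to2/(ak)$. Each of $(M_{j,n})_{j\le k}$ and $(F_{j,n})_{j\le k}$ converges in law to independent Poisson variables with means $2\theta/(aj)$.

For example, when $a=0$ and (H) holds,
$$F_{1,n}\sim\frac{\theta n^2}{\psi(n)},\qquad \frac{2F_{2,n}}{F_{1,n}}\sim \frac{n\psi'(n)}{\psi(n)}-1\qquad\text{in probability.}$$
So the shape of the spectrum need not converge. It follows the behaviour of ψ at scale $n$.

**Theorem 2 (strong law).** For every dust-free Λ, almost surely and in $L^1$,
$$L_n/\ell(n)\to1,\qquad S_n/\ell(n)\to\theta,\qquad A_n/\ell(n)\to\theta .$$

For the fluctuations, suppose that $a=0$ and that $\nu((y,1])$ is regularly varying at 0 with index $-\alpha$, where $1<\alpha<2$. Choose $\beta_n$ with $\nu((\beta_n,1])\sim\varphi(n)$, and put $\sigma_n=\beta_nf(n)$.

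Let $\mathcal S$ be the mean-zero stable process with Lévy measure $\alpha y^{-1-\alpha}dy$ on $(0,\infty)$. Define kernels $K_k$ by
$$K_0(s)-\sum_{k\ge1}K_k(s)z^k=\big((1-z)^{1-\alpha}+(\alpha-1)s\big)^{-\frac{2-\alpha}{\alpha-1}} .$$
For $\alpha<(1+\sqrt5)/2$ they all lie in $L^\alpha(0,\infty)$, and we set $\zeta_k=-\int_0^\infty K_k\,d\mathcal S$.

Independently of $\mathcal S$, let $\eta_1,\eta_2,\dots$ be independent centred normal variables with variances $c_k=\Gamma(k+\alpha-2)/(k!\,\Gamma(\alpha-1))$. Put $\eta_0=\sum_{k\ge1}\eta_k$. We use the index 0 for totals: $L_{0,n}=L_n$, $M_{0,n}=S_n$, $F_{0,n}=A_n$ and $m_0=\ell$.

**Theorem 3 (fluctuations).** Under this regular variation assumption, the following limits hold jointly for finitely many $k\ge0$.

(a) If $\alpha<(1+\sqrt5)/2$, then $(L_{k,n}-m_k(n))/\sigma_n\Rightarrow\zeta_k$.

(b) Let $X$ be $M$ or $F$. Along any sequence on which $\sigma_n/(\sigma_n+\sqrt{f(n)})\to w$,
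$$\frac{X_{k,n}-\theta m_k(n)}{\sigma_n+\sqrt{f(n)}}\Rightarrow w\,\theta\,\zeta_k+(1-w)\sqrt\theta\,\eta_k .$$
If $\alpha<\sqrt2$, then $w=1$. If $\alpha>\sqrt2$, then $w=0$ and the first term is omitted.

The case $k=0$ of (a) is the conjecture of [14, §2.3]. Its constant comes from $\int_0^\infty K_0^\alpha=1/(1+\alpha-\alpha^2)$.

Next let $\mu(q)=aq(q-1)/2+\int((1-x)^q-1+qx)\,\nu(dx)$, and put
$$\iota_n=\int_2^n\Big(\frac q{\mu(q)}-\frac n{\mu(n)}\Big)dq .$$
Conjecture 2.6 of [14] states that $L_n-L_{1,n}\sim\iota_n$ in probability. It is true under (H) and false in general.

**Theorem 4 (internal length and sharpness).**

(a) Under (H), $(L_n-L_{1,n})/\iota_n\to1$ in $L^1$.

(b) Every finite measure on $[1/2,1]$ that does not integrate $|\log(1-x)|$ is the restriction of a dust-free Λ for which $(L_n-L_{1,n})/\iota_n\to0$ in probability along a subsequence. For this Λ, the conclusion of Theorem 1(a) fails for $k=2$.

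**Corollary 5 (rare alleles).** Let Λ be dust-free with $a=0$, and let $P_i$ be the allele frequencies in the whole population. Then $W(x)^{-1}\sum_iP_i1_{\{P_i\le x\}}\to\theta$ in $L^1$ as $x\downarrow0$.

### 1.4 Method

We apply ℓ to the generating function of the block sizes. This gives one stochastic expansion for the whole spectrum (§3). A crossing count in the dual Moran model gives a sharp upper bound on the mean spectrum (§5). When $m_k(n)=o(m_1(n))$, the branches of order $k$ can arise on widely separated scales, and a direct count supplies the matching lower bound (§6).

Martingales of this kind for the number of blocks appear in [2, 9, 15]. The idea of isolating a driving Lévy martingale is from [16], and the evolution of generating functions through ψ is from [6]. We also use the coalescent with freeze [10].

## 2. Preliminaries

Constants $C$ may depend on Λ, θ and $k$.

### 2.1 Rates

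We have
$$\varphi(q)=\frac{aq}2+\int_0^1(1-e^{-qy})\,\nu((y,1])\,dy .\tag{1}$$
Thus φ is increasing and concave, and $f$ is nondecreasing with limit $2/a\in(0,\infty]$. Also $\ell(q)\to\infty$, $\ell(q)=o(q)$, and $f\le2\ell$ on $[2,\infty)$. For all $q>0$,
$$\psi(q)\asymp aq^2+\int\min(qx,q^2x^2)\,\nu(dx).\tag{2}$$

For $r\ge2$ and $j\ge1$ put
$$\rho_r(q)=\frac{aq^2}21_{\{r=2\}}+\int P(\mathrm{Poisson}(qx)\ge r)\,\nu(dx),\qquad p_j(q)=\frac{\rho_{j+1}(q)}{\psi(q)} .$$
The function $\rho_r$ is nondecreasing and $\rho_r(q)/q^r$ is nonincreasing. If $a=0$, then
$$\rho_r(q)\asymp\int\min(1,qx)^r\,\nu(dx).\tag{3}$$

Expanding (1) gives $\varphi(q(1-z))=\varphi(q)(1-\sum_jp_j(q)z^j)$. Hence $\sum_jp_j=1$ and $\varphi'(q)=\rho_2(q)/q^2$. Since $\sum_kk\,m_k(q)z^{k-1}=q/\varphi(q(1-z))$, we obtain
$$m_k=\frac fk\,u_{k-1},\qquad u_0=1,\quad u_i=\sum_{j=1}^ip_ju_{i-j}.\tag{4}$$
So the formula is Ewens's $1/k$ law multiplied by a renewal probability. Here $u_i$ is the sum of $p_{j_1}\cdots p_{j_d}$ over all compositions $(j_1,\dots,j_d)$ of $i$. As $u_i\le1$,
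$$|\ell^{(r)}(q)|\le(r-1)!\,f(q)/q^r,\qquad r\ge1.\tag{5}$$

With $b$ blocks, mergers of at least $r$ blocks occur at rate $R_r(b)=\sum_{i\ge r}\binom bi\lambda_{b,i}$, and the number of blocks decreases at mean rate $\mu(b)$. We have
$$0\le\psi(b)-\mu(b)\le|\Lambda|b/2,\qquad R_r(b)=(1+o(1))\rho_r(b)\quad(b\to\infty).\tag{6}$$
The first statement follows from $0\le e^{-bx}-(1-x)^b\le bx^2/2$. For the second, the ratio of the binomial and Poisson tails at $r$ tends to 1 uniformly on $\{0<bx\le K\}$, and both tails are close to 1 on $\{bx>K\}$ when $K$ is large.

Put $J(q)=\int_1^q\varphi^{-2}=\int_1^qf/\psi$. Clearly $J=o(\ell)$. The identity $\varphi^{-2}=f'/\varphi+f\varphi'/\varphi^2$ gives $J(q)-J(b)\le2f(q)/\varphi(b)$ for $q\ge b$. Therefore
$$J(q)=o(f(q))\quad\text{if }a=0.\tag{7}$$

### 2.2 Live blocks

We use the Poisson construction. Events $(t,x)$ arrive with intensity $dt\,\nu(dx)$ and select each integer independently with probability $x$. In addition, each pair of integers is selected at rate $a$. Blocks whose least elements are selected merge. Each integer also has a clock of rate θ, which puts a mutation on the block, if any, whose least element it is.

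Let $\xi_t$ be the compensated sum of the marks $x$ up to time $t$, and let $Q_t=\sum_{s\le t}(\Delta\xi_s)^2$. Then ξ is a square-integrable Lévy martingale. It does not depend on $n$.

Let $\kappa\in\{0,\theta\}$. For $\kappa=0$, the *live blocks* are the blocks of the coalescent on $[n]$. For $\kappa=\theta$, delete each individual when its lineage first meets a mutation; the live blocks are the nonempty remainders of the blocks. In both cases live blocks merge at the rates $\lambda_{b,r}$, and each is removed at rate κ. For $\kappa=\theta$, the removed blocks are exactly the allelic classes.

Let $N(t)$ be the number of live blocks and $N_j(t)$ the number of size $j$. Let $T$ be the first time that $N=1$. Put
$$L^\kappa_{0,n}=\int_0^TN\,dt,\qquad L^\kappa_{j,n}=\int_0^\infty N_j\,dt\quad(1\le j<n).$$
Thus $L^0_{j,n}=L_{j,n}$. Compensating the mutation counts shows that
$$M_{j,n}-\theta L^0_{j,n}\qquad\text{and}\qquad F_{j,n}-1_{\{j=0\}}-\theta L^\theta_{j,n}\tag{8}$$
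have mean zero, with variances $\theta EL^0_{j,n}$ and $\theta EL^\theta_{j,n}$ respectively.

**Lemma 6.** For $y\ge1$, the expected time that $N$ spends in $(y,2y]$ is at most $C/\varphi(y)$. If $g>0$ satisfies $g(q)\asymp g(q')$ for $1\le q\le q'\le2q$, then for $y\ge2$,
$$E\int_0^Tg(N)1_{\{N\le y\}}\,dt\le C\int_1^y\frac{g(q)}{\psi(q)}\,dq .$$
The constant depends on $g$ only through the constants in $\asymp$.

*Proof.* After entering $[0,2y]$, $N$ decreases by at most $2y$ in total. In $(y,2y]$ its mean rate of decrease is at least $\mu(N)\ge\psi(y)/C$. This proves the first claim. Sum it over the intervals $(2^{-i-1}y,2^{-i}y]$ to get the second. ∎

## 3. An expansion for the whole spectrum

Fix $k$ and work with polynomials in $z$ modulo $z^{k+1}$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. This norm is submultiplicative. Write $g=\langle g\rangle_0-\sum_{j\ge1}\langle g\rangle_jz^j$. For smooth $h$ and $\langle g\rangle_0=b>0$, define
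$$h(g)=\sum_{r=0}^kh^{(r)}(b)\frac{(g-b)^r}{r!}.$$
This is the Taylor polynomial of $z\mapsto h(g(z))$, so the product and chain rules hold.

For a live block $B$ put $y_B=1-z^{|B|}$, and let $G_t=\sum_By_B$. Then $\langle G\rangle_0=N$ and $\langle G\rangle_j=N_j$. Starting from $n$ singletons, $G_0=n(1-z)$ and $\langle\ell(G_0)\rangle_j=m_j(n)$.

Since $\|G-N\|\le N$, (5) gives
$$\|\ell^{(r)}(G)\|\le Cf(N)/N^r\quad(r=1,2),\qquad\|f(G)\|\le Cf(N),\qquad|\langle\ell(G)\rangle_j|\le Cf(N)\quad(j\ge1).\tag{9}$$

**Proposition 7.** Start from finitely many live blocks of arbitrary sizes. The drift of $G$ is $-\psi(G)+O(N)$, and for $t\le T$,
$$\int_0^tG_s\,ds=\ell(G_0)-\ell(G_t)-\int_0^tf(G_{s-})\,d\xi_s+\int_0^t\ell'(G_{s-})\,dD_s+\mathcal E_t .\tag{10}$$
Here $D$ is a purely discontinuous martingale with jumps $\Delta G+G_-\Delta\xi$, and $\sum\|\Delta D\|^2$ has compensator at most $C\psi(N)\,dt$. With $w_0=\ell$ and $w_j=f$ for $j\ge1$,
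$$|\langle\mathcal E_t\rangle_j|\le C\int_0^tw_j(N)\,ds+C\sum_{s\le t}w_j(N_-)\Big(\frac{\Delta N}{N_-}\Big)^2 .\tag{11}$$

*Proof.* If an event selects the set $\mathcal A$ of live blocks, then
$$\Delta G=1-\prod_{B\in\mathcal A}(1-y_B)-\sum_{B\in\mathcal A}y_B .$$
So the drift of $G$ is
$$\mathbf b=-\int\Big(\prod_B(1-xy_B)-1+xG\Big)\nu(dx)-\frac a2\Big(G^2-\sum_By_B^2\Big)-\kappa G .$$
Both $1-xy_B$ and $e^{-xy_B}$ have norm at most 1, and they differ by at most $Cx^2$. Telescoping, as in Le Cam's inequality, gives $\|\prod_B(1-xy_B)-e^{-xG}\|\le CNx^2$. Hence $\|\mathbf b+\psi(G)\|\le CN$.

Define $D$ by $dG=\mathbf b\,dt-G_-\,d\xi+dD$. Every jump satisfies $\|\Delta G\|\le4|\Delta N|$. Also $\sum(\Delta N)^2$ has compensator at most $CN^2dt$, because $(r-1)^2\le r(r-1)$ and each pair of blocks merges at rate $|\Lambda|$.

Consider an event with mark $x$. The same count of pairs gives $E\|\Delta G+xG\|^2\le CN^2x^2$. Moreover,
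$$\Delta G+xG=1-\prod_{B\in\mathcal A}(1-y_B)-\sum_B(1_{\{B\in\mathcal A\}}-x)y_B ,$$
so this expectation is also at most $C(1+Nx)$. It is therefore at most $C\min(Nx,N^2x^2)$. Pair events and removals contribute at rate $O(aN^2+N)$. The bound on $D$ now follows from (2).

Next write $d\ell(G)=\ell'(G_-)\,dG$ plus the jump remainders
$$\ell(G_-+\Delta G)-\ell(G_-)-\ell'(G_-)\Delta G .$$
If $|\Delta N|\le N_-/2$, Taylor's formula bounds the remainder by $Cf(N_-)(\Delta N/N_-)^2$, since (9) holds along the segment from $G_-$ to $G_-+\Delta G$. Otherwise, the $j$th coefficient of each of the three terms is at most $Cw_j(N_-)$ in absolute value.

Finally, $\ell'(G)\psi(G)=G$ and $\ell'(G)G=f(G)$, while the error in the drift contributes $O(f(N))\,dt$. This proves (10) and (11). ∎

Suppose the process starts from $n\ge2$ blocks. Then $\|\ell(G_T)\|\le C$, and Lemma 6 gives
$$E\Big\|\int_0^Tf(G_-)\,d\xi\Big\|^2\le Cf(n)J(n),\qquad E\Big\|\int_0^T\ell'(G_-)\,dD\Big\|^2\le CJ(n),\tag{12}$$
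$$E|\langle\mathcal E_T\rangle_j|\le CJ(n)\quad(j\ge1),\qquad E|\langle\mathcal E_T\rangle_0|\le C\int_1^n\frac{1+\ell}{\psi}.\tag{13}$$

## 4. Proof of Theorem 2

Write $L=L^\kappa_{0,n}$. The last integral in (13) equals $\int_1^nq^{-1}(1+\ell(q))\,d\ell(q)=o(\ell(n))$. So (10), (12) and (13) give $L/\ell(n)\to1$ in $L^1$. The $L^1$ claims follow from (8).

For almost sure convergence we bound the terms involving ξ pathwise. Since $(\Delta N/N_-)^2\le2\Delta Q+2\|\Delta D\|^2/N_-^2$, the constant coefficient of (10) gives
$$|L-\ell(n)|\le\Big|\int_0^Tf(N_-)\,d\xi\Big|+C\int_0^T\ell(N_-)\,(dQ+dt)+V_n ,$$
where $V_n\ge0$ collects the terms involving $D$. By (12), Lemma 6 and the bound $\ell(q)\le C\sqrt{q\,\ell(n)}$ for $q\le n$,
$$EV_n\le C\sqrt{J(n)}+C\int_1^n\frac{1+\ell(q)}{q^2}\,dq\le C\sqrt{\ell(n)} .$$

Fix $\varepsilon>0$. By right continuity at 0 and the law of large numbers at infinity, there is an almost surely finite $K$, not depending on $n$, such that
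$$|\xi_t|+Q_t\le\varepsilon+Kt\qquad\text{for all }t\ge0.$$
The integrands $f(N_-)$ and $\ell(N_-)$, cut off at $T$, are nonnegative nonincreasing step functions. Each is therefore a positive combination of indicators $1_{(0,t]}$. It follows that
$$|L-\ell(n)|\le C\varepsilon\,\ell(n)+C(1+K)\int_0^T\ell(N)\,dt+V_n .$$
For each $\gamma>0$, we have $\ell(b)\le\gamma b$ for all large $b$. Thus $\int_0^T\ell(N)\,dt\le\gamma L+V_{n,\gamma}$, where $V_{n,\gamma}\ge0$ and $\sup_nEV_{n,\gamma}<\infty$ by Lemma 6.

Let $n_i$ be the least integer with $\ell(n_i)\ge i^4$, so that $\ell(n_i)\sim i^4$. By Borel–Cantelli, almost surely $V_{n_i}$ and $V_{n_i,\gamma}$ are $o(\ell(n_i))$ for all rational $\gamma>0$. Choose γ with $C(1+K)\gamma\le\varepsilon$, and then let $\varepsilon\downarrow0$. This gives $L/\ell(n)\to1$ almost surely along $(n_i)$.

By (8), Chebyshev's inequality and Borel–Cantelli, $S_n/\ell(n)$ and $A_n/\ell(n)$ tend to θ along $(n_i)$. The variables $L_n,S_n,A_n$ are nondecreasing in $n$, and $\ell(n_{i+1})/\ell(n_i)\to1$. So the full sequences converge. ∎

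## 5. The upper bound for the spectrum

**Proposition 8.** For every dust-free Λ and every $k\ge1$, $EL^\kappa_{k,n}\le(1+o(1))\,m_k(n)$.

*Proof.* Use the Moran representation on $n$ sites. Each subset $A\subset[n]$ with $|A|\ge2$ is selected at rate $\lambda_{n,|A|}$. All lineages in $A$ then move to a parent site chosen uniformly from $A$. The lineages at each site are removed at rate κ. The groups of lineages at occupied sites have the law of the live blocks.

Reading these events in reverse order gives a family of sites that evolves as follows. It gains all of $A$ if it contains the parent, and otherwise loses its members in $A$. Each member also leaves at rate κ. Let $Z_t$ be its size, started from 1. By symmetry among the sites, $EN_i(t)=nP(Z_t=i)$. So $EL^\kappa_{i,n}=ng_i$, where $g_i=\int_0^\infty P(Z_t=i)\,dt$.

A jump from $i<k$ to $[k,n]$ needs a parent in the family and $|A|\ge k-i+1$. Its rate is at most $(i/n)R_{k-i+1}(n)$.

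A given site is a non-parent member of $A$ at rate $\mu(n)/n$, and two given sites both belong to $A$ at rate $|\Lambda|$. So $Z$ jumps from $k$ to $k-1$ at rate at least
$$k\big(\mu(n)/n-(k-1)|\Lambda|\big)\sim k\varphi(n).$$

There is at most one jump from 1 to 0, so $ng_1\le(1+o(1))f(n)$. For $k\ge2$, each jump from $k$ to $k-1$ is preceded by its own jump from below $k$ into $[k,n]$. Taking expectations and using (6),
$$kg_k\le(1+o(1))\sum_{i=1}^{k-1}i\,g_i\,p_{k-i}(n).$$
This is the recursion (4), and the claim follows by induction. ∎

## 6. The lower bound and the proof of Theorem 1

**Proposition 9.** Under the hypotheses of Theorem 1, for every $\varepsilon>0$,
$$P\big(L^\kappa_{k,n}<(1-\varepsilon)m_k(n)\big)\to0 .$$
Moreover, $m_k(n)\to2/(ak)\in(0,\infty]$.

This implies Theorem 1. Indeed, Propositions 8 and 9, with the identity $E|Y-1|=E(Y-1)+2E(1-Y)_+$, give $L^\kappa_{k,n}/m_k(n)\to1$ in $L^1$. Part (b) then follows from (8).

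For (c), consider the processes that count mutations on live blocks of sizes $1,\dots,k$. They have no common jumps and have continuous compensators. By the time-change theorem for counting processes, their final values are independent unit Poisson processes evaluated at $\theta L^\kappa_{j,n}$. These arguments converge in probability to $2\theta/(aj)$.

It remains to prove Proposition 9.

### 6.1 The case $a>0$

Here $f\to2/a$ and $p_1\to1$, so $m_k(n)\to2/(ak)$. Since $f$ is bounded, Proposition 7 gives, for $s\le1$,
$$E\Big|\int_0^{s\wedge T}N_k\,dt-m_k(n)+\langle\ell(G_{s\wedge T})\rangle_k\Big|\le C\sqrt s .$$
By considering individuals 1 and 2, we get $P(T\le s)\le(|\Lambda|+2\theta)s$.

The coalescent on $\mathbb N$ comes down from infinity, so it has finitely many live blocks at time $s$. By exchangeability they are all infinite. With probability tending to 1, the sample $[n]$ therefore has no live block of size at most $k$ at time $s$. In that case, if $T>s$, we have $\langle\ell(G_{s\wedge T})\rangle_k=0$. Let $n\to\infty$ and then $s\downarrow0$.

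### 6.2 The case $a=0$: reduction

From any configuration of $b$ live blocks, (10), (12), (13) and (7) give
$$E\Big|\int_0^TN_k\,dt-\langle\ell(G_0)\rangle_k\Big|\le C\big(1+J(b)+\sqrt{f(b)J(b)}\big)=o(f(b)).\tag{14}$$
The middle expression is nondecreasing in $b$. Since $f\to\infty$ and $m_k\ge fp_1^{k-1}/k$, this settles $k=1$. It also settles every $k$ along sequences on which $p_1(n)$ is bounded away from 0.

By passing to subsequences, we may now assume that $k\ge2$ and $p_1(n)\to0$. All limits in §6.3 are along such a sequence.

### 6.3 The case $a=0$ and $p_1(n)\to0$

Fix $\delta\in(0,1/4)$ and define $n'$ by $\varphi(n')=(1-\delta)\varphi(n)$. Then $n'\to\infty$. Constants $C$ do not depend on δ. Put
$$s_n=\frac{\rho_k(n)}{k\varphi(n)^2},\qquad s_n'=\frac{\rho_k(n')}{k\varphi(n)^2},\qquad\tau_y=\inf\{t:N(t)\le y\},\qquad\tau=\tau_{n'} .$$
Note that $s_n=f(n)p_{k-1}(n)/k$ is the contribution of the one-part composition to $m_k(n)$ in (4). So $s_n'\le s_n\le m_k(n)$. We will count three disjoint classes of blocks of size $k$. Their lengths will be about $m_k(n)-s_n$, $s_n-s_n'$ and $s_n'$.

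The *label* of a live block is the least element of the coalescent block that contains it. A label is *touched* when it is selected together with another element of $[n]$, or, if $\kappa=\theta$, when its clock rings. A live block does not change until its label is touched. Each label is touched at rate
$$\Phi=(\mu(n)+R_2(n))/n+\kappa\sim\varphi(n),$$
and two given labels are touched simultaneously at rate $|\Lambda|$. So a set of $r$ labels is touched at a rate between $r\Phi-\binom r2|\Lambda|$ and $r\Phi$.

**Step 1: scales.** Split the integral (3) at $x=1/n$. For $y\le n$ this gives $\rho_2(y)\le C\rho_k(n)+C(y/n)^2\rho_2(n)$. Hence
$$\delta\varphi(n)=\int_{n'}^n\frac{\rho_2(y)}{y^2}\,dy\le\frac{C\rho_k(n)}{n'}+Cp_1(n)\varphi(n).$$
For large $n$ we get $n'\le C\rho_k(n)/(\delta\varphi(n))=Cnp_{k-1}(n)/\delta$. Therefore
$$n'/n\to0,\qquad f(n')\le Cs_n/\delta .\tag{15}$$
In particular, $m_k(n)\ge s_n\to\infty$.

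**Step 2: $N$ does not skip scales.** This is the only use of (H). Fix $\gamma\in(0,1)$ and let $y\in[n',n]$. For large $n$, a jump from $b>y$ to below $(1-\gamma)y$ must be a merger of $r$ blocks, with $r-1\ge\gamma b$ and $b-r+1\le y$. Now
$$\binom br\lambda_{b,r}=\frac{b(b-1)}{r(r-1)}\int P(B_x=b-r)\,\Lambda(dx),$$
where $B_x$ is binomial with parameters $b-2$ and $1-x$. Also $E[1/(1+B_x)]\le1/((b-1)(1-x))$. By Markov's inequality, the rate of such jumps is at most
$$\gamma^{-2}\int\min\Big\{1,\frac{y}{(b-1)(1-x)}\Big\}\Lambda(dx).$$
Sum over the intervals $(2^iy,2^{i+1}y]$ with $0\le i\le\log_2n$, using Lemma 6:
$$P\big(N(\tau_y)<(1-\gamma)y\big)\le\frac C{\gamma^2\varphi(n)}\int\Big(1+\log\min\Big\{n,\frac1{1-x}\Big\}\Big)\Lambda(dx)\to0 .\tag{16}$$

For fixed $t$, consider the labels present at $\tau_y$. By Chebyshev's inequality, the fraction of them left untouched for a further time $t/\varphi(n)$ tends to $e^{-t}$ in probability. Combining this with (16), for fixed $h>0$ and $\varepsilon\in(0,1)$,
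$$\sup_{n'\le y\le n}P\big(\tau_{ye^{-h}}-\tau_y<(1-\varepsilon)h/\varphi(n)\big)\to0 .\tag{17}$$
Taking $y=n$ and $h$ large, (15) shows that $\varphi(n)\tau\to\infty$ in probability.

**Step 3: most blocks are singletons until τ.** Let $\Omega_n$ be the event that $N_1\ge(1-\sqrt\delta)N$ on $[0,\tau]$.

Condition on the path of $N$ and on which of its jumps are mergers. The blocks involved in each jump are then uniformly chosen. Put $Y=1-N_1/N$. A removal leaves the conditional mean of $Y$ unchanged. A merger that leaves $b$ blocks increases it by $(1-Y)/b$. So $Y$ is a conditional submartingale, and Doob's inequality bounds the conditional probability of $\Omega_n^c$ by $\delta^{-1/2}\sum1/N(t)$. The sum is over merger times $t\le\tau$.

On $\{N(\tau)\ge n'/2\}$, the mergers that more than halve $N$ contribute at most $4/n'$ to this sum. By Lemma 6, applied on dyadic intervals, the other mergers contribute in expectation at most
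$$2E\int_0^\tau\frac{R_2(N)}N\,dt\le C\int_{n'}^{2n}\frac{\rho_2(q)}{q\psi(q)}\,dq=C\log\frac{\varphi(2n)}{\varphi(n')}\le C(\delta+p_1(n)).$$
The last step uses the concavity of φ. With (16), we conclude that
$$\limsup P(\Omega_n^c)\le C\sqrt\delta .\tag{18}$$

**Step 4: blocks formed by two or more mergers.** For a $k$-set $S\subset[n]$, follow the labels of its blocks. Call a touch of these labels *clean* if it is a merger whose selected set in $[n]$ consists only of current labels of $S$. Stop at the first touch that is not clean. Let $T_S$ be the time spent with a single label before stopping, provided this state was reached by at least two clean mergers. Otherwise put $T_S=0$. During the time counted by $T_S$, the set $S$ is a live block. Let $U=\sum_ST_S$.

Clean mergers take $r$ labels to $r-j$ labels at rate $\binom r{j+1}\lambda_{n,j+1}$. The total touch rate is $(1+o(1))r\Phi$. When the jump probabilities are multiplied along a path, the factorials telescope. This gives
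$$EU=(1+o(1))\frac n{k\Phi}\sum\prod_{i=1}^d\frac{n^{j_i}\lambda_{n,j_i+1}}{(j_i+1)!\,\Phi},$$
where the sum is over compositions $(j_1,\dots,j_d)$ of $k-1$ with $d\ge2$. By (6), the factor with index $j$ equals $p_j-p_{j+1}+o(p_j)$, evaluated at $n$.

The terms $p_{j+1}$ are negligible. To see this, apply Chebyshev's association inequality to powers of $\min(1,nx)$ under the measure $\min(1,nx)^2\nu(dx)$. With (3) it gives
$$p_{j+1}\,p_{j'}\le Cp_1\,p_{j+j'} .$$
Since $d\ge2$, any product in which a factor $p_j$ is replaced by $p_{j+1}$ is thus at most $Cp_1u_{k-1}$. Hence
$$EU=m_k(n)-s_n+o(m_k(n)).$$

For the variance, note first that $ET_S^2=(2/\Phi)ET_S$. If $S\ne S'$ overlap, they cannot both become live blocks, so $T_ST_{S'}=0$.

If $S$ and $S'$ are disjoint, write $T_ST_{S'}$ as a double integral over times $t,t'$. Sum over the clean histories of $S$ up to $t$ and of $S'$ up to $t'$. A pair of histories has density equal to the product of its merger rates times the probability of no other touch. While $r\le2k$ labels are being followed, their touch rate is at least $r(\Phi-k|\Lambda|)$. With this bound the density factorizes. Since $\Phi\to\infty$, we get $E[T_ST_{S'}]\le(1+o(1))ET_S\,ET_{S'}$.

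Thus $\operatorname{Var}U=o(m_k(n)^2)$.

Sets first touched after time $K/\varphi(n)$ contribute at most $e^{-K/2}EU$ to the mean, for large $n$. Also $\varphi(n)\tau\to\infty$ in probability. So the $k$-blocks formed by two or more mergers, the first of them before τ, have total length at least
$$m_k(n)-s_n-o_P(m_k(n)).\tag{19}$$

**Step 5: blocks formed by one merger by time τ.** Put $r(b)=\binom bk\lambda_{b,k}$. By consistency of the rates,
$$R_k(b)-R_k(b-1)=k\,r(b)/b .$$
Fix $h>0$ and let $I_i=(ne^{-(i+1)h},ne^{-ih}]$. Consider those $i\ge0$ for which $I_i\subset(n',n]$, and let $r_i$ be the minimum of $r$ on the integers in $I_i$. As $\lambda_{b,k}$ is nonincreasing in $b$, we have $r(b)\le(1+o(1))e^{2kh}r_i$ for $b\in I_{i-1}$, uniformly in $i$. Summing the increments of $R_k$ over these intervals $I_{i-1}$ gives
$$(1+o(1))\,kh\,e^{2kh}\sum_ir_i\ge\rho_k(n)-e^{2kh}\rho_k(n')-o(\rho_k(n)).$$

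Apply Markov's inequality to the sum of the $r_i$ over those intervals that are crossed too quickly in the sense of (17). This shows that $\int_0^\tau r(N)\,dt\ge(1-o_P(1))\,h\sum_ir_i/\varphi(n)$. Since $h$ is arbitrary,
$$\int_0^\tau r(N)\,dt\ge\varphi(n)\big(s_n-s_n'-o_P(s_n)\big).$$

Mergers of exactly $k$ live blocks, all of them singletons, occur at rate $\binom{N_1}k\lambda_{N,k}$. On $\Omega_n$ and before τ, this rate is at least $(1-o(1))(1-\sqrt\delta)^kr(N)$. The number of these mergers is a unit Poisson process evaluated at its compensator, and $\varphi(n)s_n\to\infty$.

Among the blocks so created by time τ, keep the first $c=\lceil\varphi(n)s_n\rceil$, or all of them if there are fewer. On $\Omega_n$, the number $Z$ of kept blocks satisfies
$$Z\ge\varphi(n)\big((1-\sqrt\delta)^k(s_n-s_n')-o_P(s_n)\big).$$

Let $X_t\le c$ be the number of kept blocks that have been created by time $t$ and not touched since. The number of first touches, minus $\Phi\int_0^tX\,ds$, is a martingale. Its predictable quadratic variation grows at rate $\Phi X+|\Lambda|X(X-1)$. Since $E\int_0^\infty X\,dt\le c/\Phi$,
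$$E\Big(Z-\Phi\int_0^\infty X\,dt\Big)^2\le c+\frac{c^2|\Lambda|}\Phi=o(c^2).$$
So on $\Omega_n$ these blocks have total length at least
$$(1-\sqrt\delta)^k(s_n-s_n')-o_P(s_n).\tag{20}$$

**Step 6: blocks formed from the singletons present at τ.** At time τ, declare every non-singleton block to have size $k+1$. This does not affect the dynamics. The generating polynomial becomes $N(\tau)-N_1(\tau)z$, and
$$\big\langle\ell\big(N(\tau)-N_1(\tau)z\big)\big\rangle_k=\Big(\frac{N_1(\tau)}{N(\tau)}\Big)^km_k(N(\tau))\ge\Big(\frac{N_1(\tau)}{n'}\Big)^ks_n' .$$
Here we used $m_k\ge\rho_k/(k\varphi^2)$ and the monotonicity of $\rho_k(q)/q^k$.

Apply (14) at time τ. Its error is $o(f(n'))=o(s_n)$, by (15). Also $N(\tau)/n'\to1$ in probability, by (16). So on $\Omega_n$, the $k$-blocks whose members were all singletons at τ have total length at least
$$(1-\sqrt\delta)^ks_n'-o_P(s_n).\tag{21}$$

The three classes of blocks are disjoint. Adding (19), (20) and (21) gives
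$$L^\kappa_{k,n}\ge\big((1-\sqrt\delta)^k-o_P(1)\big)m_k(n)\qquad\text{on }\Omega_n .$$
Let $\delta\downarrow0$ and use (18). This proves Proposition 9, and hence Theorem 1. ∎

## 7. Proof of Theorem 3

By Karamata's theorems, $\psi(q)\sim\frac{\Gamma(2-\alpha)}{\alpha-1}\nu((1/q,1])$. Thus $f$ is regularly varying with index $2-\alpha$, and $\ell\sim f/(2-\alpha)$. The sequence $\sigma_n$ has index $1-\alpha+1/\alpha$, which exceeds the index of $\sqrt f$ exactly when $\alpha<\sqrt2$. Also $J(n)=n^{(3-2\alpha)_++o(1)}$.

Each derivative of ψ is monotone. So $\psi(ny)/\psi(n)\to y^\alpha$ locally uniformly on $(0,\infty)$, together with all derivatives. The same then holds for $f(ny)/f(n)\to y^{2-\alpha}$. In particular, $m_j(n)/f(n)\to c_j$ for $j\ge1$. Note that $\sum_jc_j=\int_0^1(1-z)^{1-\alpha}dz=1/(2-\alpha)$.

For $\kappa=\theta$, the length after $T$ has mean at most $1/\theta$. Hence, for both values of κ and for $0\le j\le k$, (10), (12) and (13) give
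$$E\Big|L^\kappa_{j,n}-m_j(n)+\int_0^T\langle f(G_-)\rangle_j\,d\xi\Big|\le C(1+J(n)).\tag{22}$$
The right side is $o(\sigma_n)$ if $\alpha<(1+\sqrt5)/2$. It is $o(\sqrt{f(n)})$ if $\alpha>\sqrt2$.

For a predictable process $H$, we have
$$E\Big|\int H\,d\xi\Big|\le C(I+\sqrt I),\qquad I=E\int\psi(|H_t|)\,dt .\tag{23}$$
To see this, bound the jumps with $|H|x\le1$ in $L^2$ and the others in $L^1$, and use (2).

**Part (a).** Put $g^n_s=G_{s/\varphi(n)}/n$. By Proposition 7, up to time $\varphi(n)T$,
$$g^n_s=1-z-\int_0^s\frac{\psi(ng^n_r)}{\psi(n)}\,dr+O\Big(\frac s{\varphi(n)}\Big)+\text{a martingale}.$$
The martingale has second moment $O(s/\varphi(n))$. The equation $g'=-g^\alpha$ with $g_0=1-z$ has the solution
$$g_s=\big((1-z)^{1-\alpha}+(\alpha-1)s\big)^{-1/(\alpha-1)}.$$
Fix $s_0$, and stop when $\langle g^n\rangle_0$ falls below $\langle g_{s_0}\rangle_0/2$. Doob's and Gronwall's inequalities show that $g^n\to g$ uniformly on $[0,s_0]$, in probability. Hence the bounded processes $\langle f(G_{s/\varphi(n)-})\rangle_j/f(n)$, set to zero after $\varphi(n)T$, converge in the same sense to $\langle g_s^{2-\alpha}\rangle_j=K_j(s)$.

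Let $\xi^n_s=\xi_{s/\varphi(n)}/\beta_n$. Its Laplace exponent is $\psi(q/\beta_n)/\varphi(n)\to\frac{\Gamma(2-\alpha)}{\alpha-1}q^\alpha$, so $\xi^n\Rightarrow\mathcal S$. For small $\varepsilon>0$ and bounded $u\ge0$, Potter's bounds and $\psi(q)\le Cq^2$ give
$$\psi(u/\beta_n)\le Cu^{\alpha-\varepsilon}\varphi(n).\tag{24}$$
By (23), (24) and bounded convergence,
$$\frac1{\sigma_n}\int_0^{T\wedge (s_0/\varphi(n))}\langle f(G_-)\rangle_j\,d\xi-\int_0^{s_0}K_j\,d\xi^n\to0\quad\text{in }L^1 .$$
The $K_j$ are smooth. Integration by parts shows that the last integrals converge jointly in law to $\int_0^{s_0}K_j\,d\mathcal S$.

It remains to control later times. Given $\delta>0$, choose $s_0$ with $\langle g_{s_0}\rangle_0<\delta$. With probability tending to 1, $N\le\delta n$ after time $s_0/\varphi(n)$. Apply (23) to the remaining integrand, multiplied by $1_{\{N_-\le\delta n\}}$. By (9), Lemma 6, (24) and Potter's bounds,
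$$I\le C\int_1^{\delta n}\frac{\psi(f(q)/\sigma_n)}{\psi(q)}\,dq\le C\int_0^\delta u^{(2-\alpha-\varepsilon)(\alpha-\varepsilon)-\alpha-\varepsilon}\,du .$$
At $\varepsilon=0$ the exponent is $\alpha-\alpha^2$, which exceeds $-1$ exactly when $\alpha<(1+\sqrt5)/2$. So for small ε the bound tends to 0 with δ. Together with (22), this proves (a).

**Part (b).** Suppose first that $\alpha>\sqrt2$. Choose $p\in(\alpha,2)$ with $p(2-\alpha)/2<\alpha-1$. Then $\psi(u)\le Cu^p$ for all $u\ge0$. For the integrand $\langle f(G_-)\rangle_j/\sqrt{f(n)}$, Lemma 6 gives
$$I\le Cf(n)^{-p/2}\int_1^n\frac{f^p}\psi\to0 .$$
So $L_{j,n}-m_j(n)=o_P(\sqrt{f(n)})$. For $\alpha\le\sqrt2$ we use (a). In all cases, jointly in $j$,
$$\frac{L_{j,n}-m_j(n)}{\sigma_n+\sqrt{f(n)}}\Rightarrow w\zeta_j .$$

Given the tree, $M_{1,n},\dots,M_{k,n}$ and $S_n-\sum_{j=1}^kM_{j,n}$ are independent Poisson variables. Their means, divided by $f(n)$, converge in probability to $\theta c_1,\dots,\theta c_k$ and $\theta\sum_{j>k}c_j$. The central limit theorem, applied conditionally on the tree, gives (b) for $X=M$.

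For $X=F$ we compare cumulative spectra, as in [3]. Let $M_{\ge j}$ and $F_{\ge j}$ count the mutations and the alleles carried by at least $j$ individuals. Apart from the allele of the root, each allele counted by $F_{\ge j}$ comes from its own mutation counted by $M_{\ge j}$. So $M_{\ge j}+1-F_{\ge j}\ge0$.

The stochastic integral in (22) has mean zero. By (8) and (22), both $EM_{\ge j}$ and $EF_{\ge j}$ therefore equal
$$\theta\Big(\ell(n)-\sum_{i=1}^{j-1}m_i(n)\Big)+O(1+J(n)).$$
Hence $E|M_{\ge j}-F_{\ge j}|=O(1+J(n))=o(\sigma_n+\sqrt{f(n)})$. So $F$ has the same limit as $M$. ∎

*Remark.* For Beta-coalescents, our $\zeta_1$ agrees with [7]. Our $K_2$ differs from the order-two coefficients printed in the arXiv version of [7]. A check on our kernels is the identity $K_k(0)=(2-\alpha)c_k$. It reflects the fact that merging a fraction $x$ of the sample at time 0 multiplies $m_k$ by about $(1-x)^{2-\alpha}$.

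## 8. Proofs of Theorem 4 and Corollary 5

Put $\chi(q)=\mu(q)/q$. For every Λ, [9, Lemma 1] gives $q^2\chi'(q)\sim R_2(\lfloor q\rfloor)$. Integration by parts gives
$$\iota_n=\int_2^n\frac{(q-2)\chi'(q)}{\chi(q)^2}\,dq .\tag{25}$$
Let $T_n$ be the time to the most recent common ancestor of $[n]$.

**Proof of Theorem 4(a).** By (4), (6) and (25), $\iota_n\sim\sum_{b=3}^n2m_2(b)/b$. We showed in §6, without using (H), that $m_2(b)\to1/a\in(0,\infty]$. So $\iota_n\ge(\log n)/C$ for large $n$. By Lemma 6, $ET_n\le C\int_1^ndq/\psi(q)=o(\log n)$.

For $b\ge3$, let $e_b$ be the time during which $b$ lies in a block of size two of the coalescent on $[b]$. Adding individual $b$ creates a new non-singleton block exactly at these times. Hence
$$L_n-L_{1,n}=\sum_{b=3}^ne_b+T_n-T_2 .$$

Let $\mathcal G_b$ be the σ-field of events of the coalescent that are invariant under permutations of $[b]$. These σ-fields decrease in $b$. The variable $e_b$ is $\mathcal G_{b-1}$-measurable, and $E[e_b\mid\mathcal G_b]=2L_{2,b}/b$. So the variables $e_b-2L_{2,b}/b$ are orthogonal. A block of size two merges at rate at least $|\Lambda|$, so $Ee_b^2\le(2/|\Lambda|)Ee_b$. Therefore
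$$E\Big(\sum_{b=3}^n\Big(e_b-\frac{2L_{2,b}}b\Big)\Big)^2=O(\iota_n).$$
Finally, Theorem 1(a) with $k=2$ gives $\iota_n^{-1}\sum_{b=3}^n2L_{2,b}/b\to1$ in $L^1$. ∎

**Proof of Theorem 4(b).** Let $\Lambda_0$ be the given measure. First let Λ be $\Lambda_0$ plus finitely many atoms in $(0,1/2)$. This Λ has dust, and ν has finite mass $|\nu|$. Put $d=\int x\,\nu(dx)$. By (25), $\iota_n\sim|\nu|d^{-2}\log n$.

Associate each non-singleton block at time $t$ with the last event that selected its least element. Distinct blocks give distinct events. So the mean number of non-singleton blocks is at most $\int_0^t|\nu|e^{-d(t-s)}ds\le|\nu|/d$.

By [13, Theorem 1], restated in [14, §3.1], $T_n/\log n$ converges in probability to $(\int|\log(1-x)|\,\nu(dx))^{-1}$. Here this limit is 0. Hence $(L_n-L_{1,n})/\iota_n\to0$ in probability.

Now take $\Lambda=\Lambda_0+\sum_{i\ge1}x_i\delta_{x_i}$, with summable $x_i\in(0,1/2)$ chosen inductively. This Λ is dust-free. Given $x_1,\dots,x_j$, choose $n_j>n_{j-1}$ such that
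$$P\big(L_{n_j}-L_{1,n_j}>\iota_{n_j}/j\big)<1/j$$
under $\Lambda_0+\sum_{i\le j}x_i\delta_{x_i}$. For fixed $n_j$, both $\iota_{n_j}$ and the law of the coalescent on $[n_j]$ depend continuously on Λ in total variation. So we may require $\sum_{i>j}x_i$ to be so small that the displayed bound holds for Λ, with $2/j$ in place of $1/j$ in both places.

This gives the required subsequence. The proof of (a) used (H) only through Theorem 1(a) with $k=2$, so that conclusion fails for Λ. ∎

**Proof of Corollary 5.** Since $A_n=o(n)$, Kingman's paintbox representation of the allelic partition has $\sum_iP_i=1$. Let $\pi=\sum_iP_i\,\delta_{-\log(1-P_i)}$. Then
$$E[F_{1,n+1}\mid(P_i)]=(n+1)\int e^{-ny}\pi(dy).$$
Theorem 1(b) with $k=1$ and Jensen's inequality give
$$\varphi(n)\int h(ny)\,(\pi-\theta W)(dy)\to0\quad\text{in }L^1$$
for $h(y)=e^{-y}$. The same holds for $h(y)=e^{-jy}$ with $j\in\mathbb N$, because $\varphi(n)\le\varphi(jn)$. It extends to every continuous $h$ of compact support in $[0,\infty)$, by approximating $e^yh(y)$ uniformly by polynomials in $e^{-y}$.

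We use three standard facts about $W$. As the renewal function of the subordinator with exponent φ, it is subadditive and satisfies $W(1/q)\asymp1/\varphi(q)$ [5, §III.1]. As a scale function it is log-concave, because $W'/W$ is the tail of the excursion height measure [5, §VII.2]. Consequently,
$$\frac{W((1+\varepsilon)x)}{W(x)}\le\Big(\frac{W(x)}{W(x/2)}\Big)^{2\varepsilon}\le4^\varepsilon .$$
Take $n=\lfloor1/x\rfloor$, so that $-n\log(1-x)\to1$. Bound the indicator of $[0,-n\log(1-x)]$ above and below by fixed continuous functions that agree with $1_{[0,1]}$ outside $[1-\varepsilon,1+\varepsilon]$. Let $x\downarrow0$ and then $\varepsilon\downarrow0$. ∎
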